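\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\K}{\mathbb K}
\newcommand{\Oi}{\mathcal O_\infty}
\newcommand{\Ot}{\mathcal O_2}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Strong shape systems for nuclear $\Oi$-stable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a unital separable nuclear $\Oi$-stable $C^*$-algebra. We prove that $A$ is an inductive limit of semiprojective $C^*$-algebras, provided that every ideal of $A$ generated by a projection satisfies the UCT. This answers Blackadar's question for this class, with no restriction on the primitive ideal space. In particular, $B\otimes\Ot$ is such a limit for every unital separable nuclear $B$, and so is $B\otimes\Oi$ for every unital separable $B$ of type I.
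\end{abstract}

\section*{Introduction}

Shape theory studies a compact metric space by writing it as an inverse limit of absolute neighborhood retracts. For $C^*$-algebras, the role of these retracts is played by the semiprojective algebras. Blackadar \cite{Bl} asked in 1985 whether every separable $C^*$-algebra is an inductive limit of semiprojective ones, i.e.\ whether it has a strong shape system. The difficulty is that semiprojective algebras are scarce. One can always approximate a $C^*$-algebra by softening its relations, but there is no reason for the softened relations to be liftable.

For Kirchberg algebras satisfying the Universal Coefficient Theorem (UCT) the answer is positive, because those with finitely generated $K$-theory are themselves semiprojective \cite{Sz}, \cite{Sp}, \cite{En}. Their non-simple counterparts are the separable nuclear $\Oi$-stable algebras. Every primitive ideal space of a separable nuclear $C^*$-algebra occurs in this class, and its members are classified by ideal-related $KK$-theory \cite{G2} rather than by $K$-groups.

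We show that a unital algebra $A$ in this class is an inductive limit of semiprojective $C^*$-algebras as soon as each of its ideals generated by a projection satisfies the UCT. For $\Ot$-stable algebras this condition holds automatically. Blackadar's question for arbitrary separable $C^*$-algebras remains open.

Our building blocks are given by generators and relations, and are not required to be nuclear. They rest on the equation
$$
w_1w_2=w_1\oplus w_2\oplus u
$$
in unitaries $w_1,w_2$, where the direct sum is formed by means of isometries. This equation kills the class of $u$ in $K_1$, and its approximate solutions can be corrected without changing $u$. Using it, we construct a limit $U$ of semiprojective algebras and a map $U\to A\otimes\K$ which induces a $K$-theory isomorphism on each ideal generated by a projection. Then we show that this map has an approximate section up to homotopy. The reason is that the remaining ideals of $A$ cause no obstruction, which we deduce from a selection lemma for $C^*$-seminorms.

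Other classes were treated earlier: limits of one-dimensional noncommutative CW complexes in \cite{ELP}, cones in \cite{LS}, and algebras of trivial shape in \cite{T1}. Thiel \cite{T2} proved that having a strong shape system passes to shape dominated algebras, and deduced it for stable nuclear homotopy symmetric UCT algebras with torsion-free $K_0$. Unlike ours, the algebras in \cite{LS} and \cite{T1} and the homotopy symmetric ones contain no non-zero projections. Compact open subsets of the primitive ideal space were identified as the obstruction to homotopy symmetry of nuclear algebras by Gabe \cite{G3}.

\section{Approximate homomorphisms}

Until the last section, $A$ is a non-zero unital separable nuclear $C^*$-algebra with $A\cong A\otimes\Oi$. Set $A_2=A\otimes\Ot$, and identify $A$ with $A\otimes1\subset A_2$. Homomorphisms are $*$-homomorphisms, ideals are closed and two-sided, and $\gen{Y}$ is the ideal generated by $Y$. A separable $C^*$-algebra $P$ is {\it semiprojective} if, for any $C^*$-algebra $B$ and ideals $J_1\subset J_2\subset\ldots$ in $B$, every homomorphism $P\to B/\overline{\bigcup J_n}$ lifts to some $B/J_n$.

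For a $C^*$-algebra $D$, set $D[0,1]=C([0,1];D)$ and
$$
D_\infty=\ell^\infty(D)/c_0(D),\qquad D^\sharp=(D\otimes\K)_\infty .
$$
We regard $D=D\otimes e_{11}$ as the algebra of constants in $D^\sharp$, and denote the inclusion $A\subset A^\sharp$ by $\iota$.

\begin{defn}
Let $B$ be unital. Homomorphisms $\varphi,\psi:B\to D^\sharp$ are {\it equivalent}, $\varphi\sim\psi$, if $\psi=v^*\varphi(\cdot)v$ for a partial isometry $v\in D^\sharp$ with $vv^*=\varphi(1)$. They are {\it homotopic}, $\varphi\simeq\psi$, if they are the evaluations at $0$ and $1$ of a homomorphism $B\to D[0,1]^\sharp$.
\end{defn}

Both are equivalence relations. We identify $M_n\otimes\K$ and $\K\otimes\K$ with $\K$, and use this to form direct sums. The corner embeddings of $\K$ are then homotopic to the identity, so a rotation shows that $\varphi\sim\psi$ implies $\varphi\simeq\psi$.

We use the usual diagonal arguments. A countable system of polynomial norm conditions which can be satisfied approximately in $D_\infty$, with a fixed bound for each unknown, can be satisfied exactly. A separable subalgebra of $(D_\infty)_\infty$ admits a homomorphism to $D_\infty$ fixing those of its elements that lie in $D$.

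For ideals, $I\Subset J$ means that whenever $J$ lies in the closed union of a directed family of ideals, $I$ lies in one of them. Equivalently, $I\subset\gen{(a-\delta)_+}$ for some $a\in J_+$ and $\delta>0$ \cite[Lemma 2.2]{G1}. An $\Oi$-stable algebra is purely infinite \cite{KR}: if $x,y\geq0$ and $x\in\gen y$, then $x=\lim r_n^*yr_n$ for some $r_n$. By \cite[Proposition 2.7]{PR}, an ideal $I\subset A$ satisfies $I\Subset I$ if and only if it is generated by a projection. Let $S$ be the set of these ideals. It is countable, contains $0$ and $A$, and is closed under sums.

We need the following ideal-related results, which go back to Kirchberg and to Kirchberg and R\o rdam. Let $B$ be separable and nuclear.
\begin{itemize}
\item[(g1)] If $D$ is $\Oi$-stable and a map $\Phi$ from the ideals of $B$ to those of $D$ preserves suprema and $\Subset$, then there is a homomorphism $\theta:B\to D$ with $\gen{\theta(J)}=\Phi(J)$ for all $J$ \cite[Section 14]{G2}.
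\item[(g2)] If $B\cong B\otimes\Ot$, $D$ is arbitrary, and homomorphisms $\theta,\theta':B\to D$ satisfy $\gen{\theta(J)}=\gen{\theta'(J)}$ for all ideals $J$, then there are contractions $v_n\in D$ with $v_n^*\theta(b)v_n\to\theta'(b)$ and $v_n\theta'(b)v_n^*\to\theta(b)$ for all $b\in B$ \cite[Section 3]{G1}.
\item[(g3)] If $D$ is arbitrary, $\theta:B\to D$ is a homomorphism, $\varphi:B\to D$ is completely positive, and $\varphi(b)\in\gen{\theta(b)}$ for all $b\geq0$, then $\varphi$ is a pointwise limit of maps of the form $\sum_{i=1}^m v_i^*\theta(\cdot)v_i$, $v_i\in D$ \cite[Theorem 3.3]{G1}.
\end{itemize}

Fix an isomorphism $\alpha:A\otimes\Oi\to A$ such that $\alpha(\cdot\otimes1)$ is approximately unitarily equivalent to $\id_A$ \cite{TW}. Fix also a non-zero projection $q\in\Oi$ of class $0$ in $K_0$, and a unital embedding $\Ot\subset q\Oi q$. Let $j:A_2\to A\subset A^\sharp$ be the restriction of $\alpha$. For each ideal $J\subset A$, the set $j(J)$ generates $J$. As $q\oplus1$ is equivalent to $1$ over $\Oi$, we have
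\begin{equation}\label{absorb}
j|_A\oplus\iota\sim\iota .
\end{equation}

\section{A map $U\to A\otimes\K$}

Let $t_1,t_2,t_3$ be isometries with orthogonal ranges in a unital $C^*$-algebra $B$. For unitaries $w_1,w_2,w_3\in B$ set
$$
[w_1,w_2,w_3]=1+\sum_{i=1}^3t_i(w_i-1)t_i^*.
$$
Given a unitary $u$, consider the equation
\begin{equation}\label{cell}
w_1w_2=[w_1,w_2,u].
\end{equation}
If it has a unitary solution, then the class of $u$ in $K_1(B)$ is zero.

\begin{lem}\label{newton}
There is a universal $\delta>0$ with the following property. Suppose that $\Delta=[w_1,w_2,u](w_1w_2)^*-1$ lies in an ideal $J\subset B$ and that $\|\Delta\|<\delta$. Then \eqref{cell} has a unitary solution $w_1',w_2'$ with $w_i'-w_i\in J$.
\end{lem}

\begin{proof}
Write $1+\Delta=e^{i\eta}$, where $\eta=\eta^*\in J$ and $\|\eta\|\leq2\|\Delta\|$. The isometries $r_1=t_1$ and $r_2=t_2w_1^*$ have orthogonal ranges, so $\lambda(x)=r_1xr_1^*+r_2xr_2^*$ is a homomorphism. Set
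$$
\xi=\sum_{n\geq0}2^{-n-1}\lambda^n(\eta).
$$
Then $\xi=\xi^*\in J$, $\|\xi\|\leq\|\eta\|$, and $2\xi-\lambda(\xi)=\eta$.

Replace $w_1$ by $e^{i\xi}w_1$, and $w_2$ by $w_1^*e^{i\xi}w_1w_2$. This multiplies $w_1w_2$ on the left by $e^{2i\xi}$, and $[w_1,w_2,u]$ on the left by $e^{i\lambda(\xi)}$. So the new error is
$$
\Delta'=e^{i\lambda(\xi)}e^{i\eta}e^{-2i\xi}-1\in J.
$$
The exponents add up to zero, hence $\|\Delta'\|\leq C\|\Delta\|^2$ with a universal constant $C$. Take $\delta<\min\{1,1/2C\}$ and iterate. The errors decrease geometrically, and the unitaries converge to the required solution.
\end{proof}

In particular, \eqref{cell} is solvable whenever $u$ is homotopic to $1$. Indeed, start with $u=w_1=w_2=1$, and move $u$ along a path in steps smaller than $\delta$.

Let $P$ be unital and semiprojective, and let $\pi:P\to A\otimes\K$ be a homomorphism. We shall enlarge $P$ in four ways. In the last two, the new algebra is the universal one with the same unit.
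\begin{itemize}
\item[(u1)] Pass to $M_2(P)$, with $P$ as a corner.
\item[(u2)] Pass to $P\oplus\mathbb C$.
\item[(u3)] Let $p,p'\in P$ be projections, and let $z\in A\otimes\K$ satisfy $z^*z=\pi(p)$, $zz^*=\pi(p')$. Adjoin $v$ with $v^*v=p$, $vv^*=p'$.
\item[(u4)] Let $p\in P$ be a projection, let $t_1,t_2,t_3$ be isometries of $pPp$ with orthogonal ranges, and let $u$ be a unitary of $pPp$ such that $\pi(u)$ is homotopic to $\pi(p)$ in the unitary group of $\pi(p)(A\otimes\K)\pi(p)$. Adjoin $w_1,w_2$ with $w_i^*w_i=w_iw_i^*=p$ which satisfy \eqref{cell} in the corner defined by $p$.
\end{itemize}

\begin{lem}\label{moves}
In each case the new algebra is semiprojective and $\pi$ extends to it. In {\rm(u2)} the new projection can be sent to any given Murray--von Neumann class, and in {\rm(u3)} $v$ can be sent to $z$.
\end{lem}

\begin{proof}
The extensions exist by stability of $A\otimes\K$ in (u1) and (u2), by definition in (u3), and by solvability of \eqref{cell} in (u4). Semiprojectivity in (u1)--(u3) is standard \cite[Section 2]{Bl}.

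In (u4), consider a homomorphism from the new algebra to $B/J$, where $J=\overline{\bigcup J_n}$. Lift it on $P$ to some $B/J_n$. Increasing $n$, lift $w_1,w_2$ to unitaries of the corner defined by the lift of $p$. The error $\Delta$ lies in $J/J_n$, so its norm becomes less than $\delta$ after a further increase of $n$. Lemma \ref{newton}, applied in this corner, corrects the lifts of $w_1,w_2$ without changing them modulo $J$.
\end{proof}

\begin{prop}\label{cover}
There are an inductive limit $U$ of unital semiprojective $C^*$-algebras $P_n$ and a homomorphism $\pi:U\to A\otimes\K$ such that
\begin{enumerate}
\item $\pi$ induces an isomorphism of Murray--von Neumann semigroups;
\item $\pi_*:K_*(\gen p)\to K_*(\gen{\pi(p)})$ is an isomorphism for each projection $p\in U$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with $P_1=\mathbb C$, mapped to $\mathbb C1\otimes e_{11}$. To each stage $P_n$ assign countably many tasks: (u1); (u2) for each class of projections in $A\otimes\K$; (u3) and (u4) for countable dense sets of the admissible data in $P_n$. Admissible data remain admissible at later stages. Enumerate the tasks so that each of them is performed at some step $P_m\to P_{m+1}$, and let $(U,\pi)$ be the limit.

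By (u1), each projection in a matrix algebra over $U$ is equivalent to one in $U$. Any data as in (u3) or (u4) taken in $U$ can be approximated by admissible data from some $P_n$, hence by data for which the task was performed. So (u2) gives surjectivity in (1), and (u3) gives injectivity. In particular, non-zero projections of $U$ are properly infinite.

It follows from (1) that $\pi$ also identifies the classes dominated by multiples of $p$ with those dominated by multiples of $\pi(p)$. As $K_*(\gen p)=K_*(pUp)$, and similarly for $\pi(p)$, this proves (2) for $K_0$.

For $K_1$, identify $M_m(pUp)$ with a corner $p'Up'$. By (u3), every unitary of $\pi(p')(A\otimes\K)\pi(p')$ is homotopic to the image of a unitary of $p'Up'$. This gives surjectivity. An element of the kernel is represented, for large $m$, by a unitary of $p'Up'$ whose image is homotopic to $\pi(p')$. By (u4), its class is zero.
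\end{proof}

Let $I\in S$ be generated by a projection $p_I\in A$. The projection $j(p_I)$ generates $I$ and is equivalent to $j(p_I)\oplus j(p_I)$. Choose a projection $x_I\in U$ with $\pi(x_I)$ equivalent to $j(p_I)$. By (u1), we can take the $x_I$, $I\in S$, mutually orthogonal. Set $U(I)=\gen{x_I}$. By Proposition \ref{cover}, $x_I\oplus x_I$ is equivalent to $x_I$,
$$
U(0)=0,\qquad U(A)=U,\qquad U(I+I')=U(I)+U(I'),
$$
and $\pi:U(I)\to I\otimes\K$ induces an isomorphism in $K$-theory.

\section{Prescribing norms in quotients}

For a $C^*$-algebra $D$, let $N(D)$ be the set of $C^*$-seminorms on $D$, i.e.\ of quotient norms $\|\cdot+J\|$. It is compact in the topology of pointwise convergence, and closed under the pointwise maximum $\vee$. We identify $N(D)$ with $N(D\otimes\K)$. Call $\nu\in N(D)$ {\it irreducible} if its kernel is primitive. For a tuple $d=(d_1,\ldots,d_k)$, set $\nu(d)=(\nu(d_1),\ldots,\nu(d_k))$. In $\mathbb R^k$ we use the maximum norm. Inequalities, the operation $\vee$, and addition of scalars are coordinatewise.

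Fix a dense sequence $a_1,a_2,\ldots$ in the set of positive contractions of $A$. Fix $k$, and set $a=(a_1,\ldots,a_k)$. Divide $[0,1]^k$ into closed cubes of side $1/k$, and let $L_k$ be the union of those which meet $\{\mu(a):\mu\in N(A)\}$. Then $L_k$ is closed under $\vee$.

Let $\Lambda_k$ be the finite set of connected components of $L_k$. By continuity, $\vee$ induces a semilattice structure on $\Lambda_k$, with $T'\leq T$ when $T'\vee T=T$. Each $T\in\Lambda_k$ is compact, path connected and closed under $\vee$. So it has a greatest point $\tau_T$, and $v\leq\tau_T$ whenever $v\in T'\leq T$. Let $[\mu]\in\Lambda_k$ be the component containing $\mu(a)$.

The set $\{\mu\in N(A):[\mu]\leq T\}$ is non-empty, closed, stable under $\vee$, and contains every seminorm dominated by one of its members. Therefore there is an ideal $A_T\subset A$ such that
\begin{equation}\label{AT}
[\mu]\leq T\iff\mu(A_T)=0.
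\end{equation}

\begin{lem}\label{compact}
Each $A_T$ belongs to $S$. Conversely, if $I\in S$ and $k$ is sufficiently large, then $I=A_T$ for some $T\in\Lambda_k$.
\end{lem}

\begin{proof}
If a directed family of ideals has dense union in $A_T$, then their quotient norms converge to $\|\cdot+A_T\|$. The set described in \eqref{AT} is open, so one of these ideals contains $A_T$. Thus $A_T\Subset A_T$.

Let $\|a_i-p_I\|<1/8$ and $k>\max\{i,8\}$. On $L_k$, the $i$-th coordinate avoids $[1/4,3/4]$. Hence it is less than $1/4$ on the component $T=[\|\cdot+I\|]$. If $[\mu]\leq T$, then $\mu(a_i)<1/4$, so $\mu(p_I)=0$. If $\mu(I)=0$, then clearly $[\mu]\leq T$.
\end{proof}

\begin{defn}
Let $D$ be separable. A {\it type} is a map $c$ assigning to each $I\in S$ an ideal $c(I)\subset D$ generated by a projection, such that $c(0)=0$ and $c(I+I')=c(I)+c(I')$. A homomorphism $\theta:A_2\to D^\sharp$ {\it has type $c$} if $\theta(I)$ and $c(I)$ generate the same ideal in $D^\sharp$ for every $I\in S$.
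\end{defn}

Fix a type $c$. For $\nu\in N(D)$, let $I_\nu$ be the sum of all $A_T$, $T\in\Lambda_k$, with $\nu(c(A_T))=0$. Set $\kappa(\nu)=\kappa_k(\nu)=[\|\cdot+I_\nu\|]$. As $c$ preserves sums, $\nu(c(I_\nu))=0$, and we get
\begin{equation}\label{kappa}
\kappa(\nu)\leq T\iff\nu(c(A_T))=0.
\end{equation}
So the map $\kappa:N(D)\to\Lambda_k$ is locally constant and preserves $\vee$.

From now on, a tuple is a $k$-tuple of positive contractions in $D\otimes\K$. Set $\varepsilon=1/k$, and let $b$ be a tuple such that
\begin{equation}\label{lower}
\nu(b)\leq\tau_{\kappa(\nu)}\quad\mbox{for all }\nu\in N(D).
\end{equation}
Call $\nu$ {\it good} for a tuple $d$ if
$$
\dist(\nu(d),\kappa(\nu))<\varepsilon\quad\mbox{and}\quad\nu(b)<\nu(d)+\varepsilon .
$$
The good seminorms form an open set, which contains $0$ and is closed under $\vee$.

\begin{lem}\label{select}
Let $J\subset D$ be an ideal, and let all $\nu$ with $\nu(J)=0$ be good for $d$. Then there is a tuple $d'$ for which every $\nu\in N(D)$ is good, and such that $\nu(d')=\nu(d)$ whenever $\nu(J)=0$.
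\end{lem}

\begin{proof}
Goodness depends on the values of $\nu$ on finitely many elements. On these, $\nu$ agrees with the maximum of finitely many irreducible seminorms dominated by $\nu$. So it suffices to check goodness for irreducible seminorms.

List $\Lambda_k=\{T_1,\ldots,T_m\}$ so that $T_i\leq T_l$ implies $i\leq l$, and set
$$
J_l=J\cap c(A_{T_1})\cap\ldots\cap c(A_{T_l}).
$$
Then $J_0=J$, and $J_m=0$ because $A_{T_m}=0$. Primitive ideals are prime, so an irreducible $\nu$ with $\nu(J_l)=0\neq\nu(J_{l-1})$ has $\kappa(\nu)=T_l$ by \eqref{kappa}. We can treat the ideals $J_{l-1}/J_l\subset D/J_l$ one after another, lifting the resulting tuple arbitrarily each time. Thus we may assume that there is a component $T$ such that $\kappa(\nu)=T$ for all irreducible $\nu$ with $\nu(J)\neq0$. Write $\tau=\tau_T$.

The quotient norm of $c(A_T)+J$ is good, and $\kappa$ takes it to a component $\leq T$. So its value on $d$ is less than $\tau+\varepsilon$. Replacing $d_i$ by $(1-e)d_i(1-e)$, with $e$ far enough in an approximate unit of $J\otimes\K$, we get
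\begin{equation}\label{upper}
\nu(d)<\tau+\varepsilon\quad\mbox{whenever }\kappa(\nu)\leq T.
\end{equation}

Let $h\in J\otimes\K$ be strictly positive. The seminorms which are not good form a compact set on which $\nu(h)>0$. Hence there is $\delta>0$ such that all $\nu$ with $\nu(h)\leq2\delta$ are good.

For $w\in T$, let $V_w$ be the intersection of $J\otimes\K$ with the ideals $\gen{(d_i-w_i+\varepsilon)_+}$, taken over those $i$ for which $w_i\geq\varepsilon$. An irreducible $\nu$ is non-zero on $V_w$ exactly when $\nu(h)>0$ and $\nu(d)>w-\varepsilon$. If $0<\nu(h)\leq2\delta$, this holds for some $w\in T$. Therefore $J\otimes\K$ is the closed sum of $\gen{(h-2\delta)_+}$ and the $V_w$.

Choose $y_0\in\gen{(h-2\delta)_+}$ and $y_r\in V_{w^r}$, where $w^r\in T$, $r=1,\ldots,R$, so that $\|h-\sum_{r=0}^Ry_r\|<\delta/2$. Set
$$
e_0=\min\{1,(h-\delta)_+/\delta\},\qquad e_r=\min\{1,2R|y_r|/\delta\}\in V_{w^r}.
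$$
If $\nu(h)>2\delta$, then $\nu(e_0)=1$. If $\delta<\nu(h)\leq2\delta$, then $\nu(y_0)=0$, hence $\nu(e_r)=1$ for some $r\geq1$.

Join $w^r$ to $\tau$ by a path in $T$. Its running maximum is a non-decreasing path in $T$ with the same ends. Precede it by the segment from $0$ to $w^r$. We get a continuous non-decreasing map $f^r:[0,1]\to[0,1]^k$ with $f^r(0)=0$ and $f^r(1)=\tau$, each value of which either is $\leq w^r$ or lies in $T$. Set
$$
d_i'=d_i\oplus\tau_ie_0\oplus f^1_i(e_1)\oplus\ldots\oplus f^R_i(e_R).
$$
Then
$$
\nu(d')=\nu(d)\vee\nu(e_0)\tau\vee f^1(\nu(e_1))\vee\ldots\vee f^R(\nu(e_R)),
$$
which equals $\nu(d)$ when $\nu(J)=0$.

Let $\nu$ be irreducible. If $\nu(h)>\delta$, then $\tau\leq\nu(d')<\tau+\varepsilon$ by \eqref{upper}, so $\nu$ is good for $d'$ by \eqref{lower}. If $0<\nu(h)\leq\delta$, then $\nu(e_0)=0$, and $\|\nu(d)-v\|<\varepsilon$ for some $v\in T$. For each $r$ with $\nu(e_r)\neq0$ we have $w^r<\nu(d)+\varepsilon$, so we may replace $v$ by $v\vee w^r$. After that, the point $v\vee\bigvee_rf^r(\nu(e_r))$ lies in $T$, and its distance to $\nu(d')$ is less than $\varepsilon$. As $\nu(b)<\nu(d)+\varepsilon\leq\nu(d')+\varepsilon$, $\nu$ is good for $d'$.
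\end{proof}

\section{Maps from $A\otimes\Ot$}

Let $D$ be separable and $\Oi$-stable, and let $c$ be a type. A {\it limit seminorm} on $D^\sharp$ is a seminorm $\nu((x_n))=\lim_\omega\nu_n(x_n)$, where $\nu_n\in N(D)$ and $\omega$ is a free ultrafilter.

\begin{lem}\label{limit}
Let $x,y\in D^\sharp$ be positive. If every limit seminorm vanishing at $y$ vanishes at $x$, then $x\in\gen y$. Consequently, limit seminorms detect inclusions between countably generated ideals of $D^\sharp$.
\end{lem}

\begin{proof}
Take positive representatives $(x_n)$, $(y_n)$, and let $\eta>0$. There is $\delta>0$ such that, for large $n$ and all $\nu\in N(D)$, $\nu(y_n)\leq\delta$ implies $\nu(x_n)\leq\eta$. Otherwise some limit seminorm would vanish at $y$ and be at least $\eta$ at $x$. Thus $(x_n-\eta)_+\in\gen{(y_n-\delta)_+}$ for large $n$.

By pure infiniteness, there are $z_n=(y_n-\delta)_+^{1/2}r_n$ with $z_n^*z_n-(x_n-\eta)_+\to0$. The sequence $z_n'=\max\{y_n,\delta\}^{-1/2}z_n$ is bounded, and $z_n'^*y_nz_n'=z_n^*z_n$. Hence $(x-\eta)_+\in\gen y$.
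\end{proof}

\begin{lem}\label{realize}
Let $k(n)\to\infty$, and let $d^{(n)}$ be $k(n)$-tuples such that
$$
\dist(\nu(d^{(n)}),\kappa_{k(n)}(\nu))<1/k(n)
$$
for all $\nu\in N(D)$ and all large $n$. Set $d_i=(d_i^{(n)})_n\in D^\sharp$. Then there is a homomorphism $\theta:A_2\to D^\sharp$ of type $c$ with $\nu(\theta(a_i))=\nu(d_i)$ for all $i$ and all limit seminorms $\nu$.
\end{lem}

\begin{proof}
Let $\nu=\lim_\omega\nu_n$. By the definition of $L_{k(n)}$, there is $\mu_n\in N(A)$ with $[\mu_n]=\kappa_{k(n)}(\nu_n)$ and $|\mu_n(a_i)-\nu_n(d_i^{(n)})|<2/k(n)$ for $i\leq k(n)$. Set $\mu=\lim_\omega\mu_n$. Then
\begin{equation}\label{mu}
\mu(a_i)=\nu(d_i)\quad(i\in\mathbb N),\qquad\mu(I)=0\iff\nu(c(I))=0\quad(I\in S).
\end{equation}
Indeed, the second assertion holds for $\mu_n$ and $\nu_n$ when $n$ is large, by Lemma \ref{compact}, \eqref{AT} and \eqref{kappa}. It passes to the limit because it can be tested on projections.

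For an ideal $J\subset A$, let $\Phi(J)$ be generated by the elements $(d_i-\|a_i+J\|)_+$, $i\in\mathbb N$. By \eqref{mu},
\begin{equation}\label{Phi}
\nu(\Phi(J))=0\iff\mu(J)=0.
\end{equation}
By Lemma \ref{limit}, $\Phi$ preserves countable suprema, hence all suprema, as $A$ is separable. For the same reason, $\Phi(I)=\gen{c(I)}$ for $I\in S$, and $\Phi(\gen{(a_i-t)_+})=\gen{(d_i-t)_+}$ for $t\geq0$. If $J\Subset J'$, then there are $i$ and $0<t<t'$ such that
$$
J\subset\gen{(a_i-t')_+}\subset\gen{(a_i-t)_+}\subset J'.
$$
So $\Phi$ preserves $\Subset$.

To apply (g1), we pass to an $\Oi$-stable subalgebra. Each separable subalgebra of $D^\sharp$ commutes with a unital copy of $\Oi$ in $M(D\otimes\K)_\infty$, hence lies in a separable $\Oi$-stable subalgebra of $D^\sharp$. Start with the $d_i$, and alternate this enlargement with adjoining elements that witness the valid relations $(x-\eta)_+\in\gen{(y-\delta)_+}$, for $x,y\geq0$ in a countable dense set and rational $\eta,\delta>0$. The closed union $B$ is $\Oi$-stable \cite{TW}. For $x,y\in B_+$, the relation $x\in\gen y$ holds in $B$ if it holds in $D^\sharp$. So the above argument shows that $\Phi$, defined by the same formula in $B$, preserves suprema and $\Subset$.

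The ideals of $A_2$ are the $J\otimes\Ot$. By (g1), there is $\theta:A_2\to B$ with $\gen{\theta(J)}=\Phi(J)$ for all $J$. It has type $c$. By \eqref{Phi}, the $C^*$-seminorms $\nu\circ\theta|_A$ and $\mu$ have the same kernel, so they are equal.
\end{proof}

\begin{prop}\label{O2}
Let $D$ be separable and $\Oi$-stable, and let $c$ be a type.
\begin{enumerate}
\item Let $\varphi:A\to D^\sharp$ be given by completely positive contractions $\varphi_n:A\to D\otimes\K$. Suppose that, for each $I\in S$, $\varphi_n(I)\subset c(I)\otimes\K$ for all large $n$. Then there is $\theta:A_2\to D^\sharp$ of type $c$ with $\varphi(x)\in\gen{\theta(x)}$ for all $x\in A_+$.
\item Any two homomorphisms $\theta^0,\theta^1:A_2\to D^\sharp$ of type $c$ are homotopic.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix $k$. For large $n$, we have $\varphi_n(A_T)\subset c(A_T)\otimes\K$ for all $T\in\Lambda_k$. Then $\nu(\varphi_n(a_i))\leq\|a_i+A_{\kappa(\nu)}\|$, so $b=(\varphi_n(a_1),\ldots,\varphi_n(a_k))$ satisfies \eqref{lower}. Let $k=k(n)\to\infty$ slowly enough for this to hold for all large $n$. Apply Lemma \ref{select} with $J=D$, and then Lemma \ref{realize}. The resulting $\theta$ satisfies $\nu(\varphi(a_i))\leq\nu(\theta(a_i))$ for all limit seminorms $\nu$. By density, the same holds for every $x\in A_+$ in place of $a_i$, and Lemma \ref{limit} applies.

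(2) Here we take $b=0$. Represent $\theta^l(a_i)$, $l=0,1$, by positive contractions $d_i^{l,n}$. We claim that, for fixed $k$ and large $n$, all $\nu\in N(D)$ are good for $(d_1^{l,n},\ldots,d_k^{l,n})$.

If not, take counterexamples $\nu_n$ for infinitely many $n$, a limit $\nu=\lim_\omega\nu_n$ along these $n$, and set $\mu=\nu\circ\theta^l|_A$. As $\theta^l$ has type $c$, $\mu(A_T)=0$ if and only if $\nu(c(A_T))=0$. So $\kappa(\nu_n)=[\mu]$ for $\omega$-almost all $n$. But $\lim_\omega\nu_n(d_i^{l,n})=\mu(a_i)$, a contradiction.

Let $k(n)\to\infty$ slowly. Consider $D[0,1]$ with the type $I\mapsto c(I)[0,1]$, the ideal $J=C_0((0,1);D)$, and the tuple of linear paths from $d_i^{0,n}$ to $d_i^{1,n}$, $i\leq k(n)$. A seminorm vanishing on $J$ is the maximum of two seminorms that factor through the endpoints, so it is good. Lemmas \ref{select} and \ref{realize} give a homomorphism $H:A_2\to D[0,1]^\sharp$ whose endpoints $H^l$ satisfy $\nu(H^l(a_i))=\nu(\theta^l(a_i))$ for all limit seminorms $\nu$ on $D^\sharp$. By Lemma \ref{limit}, $H^l$ and $\theta^l$ induce the same map on ideals. By (g2) and a diagonal argument, $H^l\sim\theta^l$.
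\end{proof}

The algebra $U$ need not be $\Oi$-stable, so it requires a separate argument.

\begin{lem}\label{theta0}
There is a homomorphism $\theta_0:A_2\to U^\sharp$ of type $I\mapsto U(I)$.
\end{lem}

\begin{proof}
As $x_I\oplus x_I$ is equivalent to $x_I$, there are homomorphisms $j_I:\Ot\to U$ with $j_I(1)=x_I$. Let $I\subset I'+I''$. Then $j_I\oplus j_{I'}\oplus j_{I''}$ and $0\oplus j_{I'}\oplus j_{I''}$ induce the same map on ideals. By (g2), they are intertwined by a partial isometry in $M_3(U_\infty)$. Its first column provides $v'\in x_{I'}U_\infty x_I$ and $v''\in x_{I''}U_\infty x_I$ such that
$$
v'^*v'+v''^*v''=x_I,\qquad v'j_I(\cdot)=j_{I'}(\cdot)v',\qquad v''j_I(\cdot)=j_{I''}(\cdot)v''.
$$
Choose such elements for each triple, and let $Q\subset U_\infty$ be the $C^*$-algebra generated by them and by the $x_I$. By the first equality, $I\mapsto\gen{x_I\otimes1}$ is a type for $Q\otimes\Ot$. By Proposition \ref{O2}(1) with $\varphi=0$, there is a homomorphism $A_2\to(Q\otimes\Ot)^\sharp$ of this type.

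In a faithful representation of $U_\infty$, the orthogonal sum $\sum_Ij_I$ commutes with $Q$. So $y\otimes z\mapsto\sum_Iyj_I(z)$ defines a homomorphism $Q\otimes\Ot\to U_\infty$, which takes $x_I\otimes1$ to $x_I$. Composing, we get a homomorphism $A_2\to(U^\sharp)_\infty$ for which the image of $p_I$ and the constant $x_I$ generate the same ideal. This is witnessed by countably many equalities, so a diagonal argument gives $\theta_0$.
\end{proof}

\section{A map $A\to U^\sharp$}

From now on, assume that every $I\in S$ satisfies the UCT. Consider the mapping cylinder
$$
Z=\{(u,f)\in U\oplus(A\otimes\K)[0,1]:f(0)=\pi(u)\}.
$$
Set $\pr(u,f)=u$ and $\ev(u,f)=f(1)$. The surjection $\ev:Z\to A\otimes\K$ is homotopic to $\pi\circ\pr$. We keep the same notation for the induced maps of stabilizations, multiplier algebras and sequence algebras. Embed $U$ in $Z$ by constant paths. Then $x_I$ generates in $Z$ the ideal
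$$
Z(I)=\{(u,f)\in Z:u\in U(I),\ f\in(I\otimes\K)[0,1]\},
$$
and $I\mapsto Z(I)$ is a type.

We use $KK$-theory over a finite $T_0$-space $X$ \cite{MN}. The group $KK(X;B,D)$ consists of homotopy classes of Kasparov modules $E$ with $B(O)E\subset ED(O)$ for all open $O\subset X$. The bootstrap class $\mathcal B(X)$ is the localizing subcategory generated by the objects which represent the functors $D\mapsto K_*(D(O))$, where $O$ is the minimal open neighborhood of a point. A separable nuclear algebra over $X$ belongs to $\mathcal B(X)$ if its subquotients at all points of $X$ satisfy the UCT \cite[Corollary 4.13]{MN}.

\begin{lem}\label{pair}
For each finite $S_0\subset S$, there are homomorphisms $\psi,\rho:A\to M(Z\otimes\K)$ such that
\begin{itemize}
\item[(k1)] $\psi(x)-\rho(x)\in Z\otimes\K$ for all $x\in A$;
\item[(k2)] $\rho(I)(Z\otimes\K)\subset Z(I)\otimes\K$ for all $I\in S_0$;
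\item[(k3)] $\ev\circ\rho=0$, and $\ev\circ\psi$ is conjugate to the corner embedding of $A$ by a partial isometry in $A\otimes\K\otimes\K$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $S_0$ contains $0$ and $A$ and is closed under sums. Give $X=S_0\setminus\{A\}$ the topology generated by the sets $O_I=\{J\in X:I\not\subset J\}$, $I\in S_0$. Note that $O_I\cup O_{I'}=O_{I+I'}$. Send a primitive ideal of $U$ to the largest $I\in S_0$ for which it contains $U(I)$, and do the same for $A$. This makes $U$ and $A$ algebras over $X$, with $U(O_I)=U(I)$ and $A(O_I)=I$, and $\pi$ is equivariant.

Call an open set $O$ regular if $A(O)$ satisfies the UCT and $\pi:U(O)\to A(O)\otimes\K$ induces an isomorphism in $K$-theory. The sets $O_I$ are regular. If three of the sets $O$, $O'$, $O\cap O'$, $O\cup O'$ are regular, then so is the fourth. This follows from the Mayer--Vietoris sequence and from the two-out-of-three property of the UCT for extensions of nuclear algebras. Since
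$$
(O_{I_1}\cap\ldots\cap O_{I_{m-1}})\cup O_{I_m}=O_{I_1+I_m}\cap\ldots\cap O_{I_{m-1}+I_m},
$$
induction shows that all intersections of the $O_I$ are regular. A second induction gives the same for unions of such intersections, i.e.\ for all open sets.

Therefore $A\in\mathcal B(X)$, and $\pi_*:KK(X;A,U)\to KK(X;A,A\otimes\K)$ is bijective. So there are an equivariant Kasparov $(A,U)$-module $E_0$ and an equivariant homotopy $E_1$ from $\pi_*E_0$ to the trivially graded module $e_{11}(A\otimes\K)$ with the obvious action of $A$.

Let $E$ be the fibered product of $E_0$ and $E_1$ over $\pi_*E_0$. It is a countably generated Hilbert $Z$-module. A matching pair of compact operators on $E_0$ and $E_1$ is compact on $E$. Indeed, as $E\to E_0$ is onto, we can subtract a compact operator on $E$ to make the first member zero, and the second is then compact on $E_1C_0(0,1]\subset E$. Thus $E=E^+\oplus E^-$ is a Kasparov $(A,Z)$-module. It satisfies $IE\subset EZ(I)$ for $I\in S_0$, $\ev_*E^+=e_{11}(A\otimes\K)$, and $\ev_*E^-=0$.

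Let $\psi^\pm$ be the actions of $A$ on $E^\pm$, and let $F:E^+\to E^-$ be the operator of this module, which we may take to be a contraction. The operator
$$
G=\begin{pmatrix}F&(1-FF^*)^{1/2}\\(1-F^*F)^{1/2}&-F^*\end{pmatrix}:E^+\oplus E^-\to E^-\oplus E^+
$$
is unitary, and the representations $\psi=\psi^+\oplus0$ and $\rho=G^*(\psi^-\oplus0)G$ agree modulo compact operators. Extend them by zero to $E\oplus\ell^2(Z)\cong\ell^2(Z)$.
\end{proof}

It remains to turn these pairs into an approximate homomorphism. Cutting a pair down by a quasicentral approximate unit gives two maps with the same failure of multiplicativity, as in \cite{M}. We shall find the second map inside a homomorphism defined on $A_2$, and replace it there by the first.

\begin{prop}\label{section}
There is a homomorphism $\sigma:A\to U^\sharp$ with $\pi\circ\sigma\simeq\iota$.
\end{prop}

\begin{proof}
Let $(\psi_n,\rho_n)$ be given by Lemma \ref{pair} for an increasing sequence of finite sets exhausting $S$. They define homomorphisms $\psi,\rho:A\to M(Z\otimes\K)_\infty$. Set $\Delta=\psi-\rho$. Using a quasicentral approximate unit for each $n$, choose a positive contraction $g=(g_n)\in Z^\sharp$ such that
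\begin{equation}\label{g}
g\rho(x)=\rho(x)g,\qquad g\Delta(x)=\Delta(x)g=\Delta(x),\qquad x\in A.
\end{equation}
Set $\varphi_n=g_n^{1/2}\rho_n(\cdot)g_n^{1/2}$. These maps represent $\varphi=g\rho(\cdot):A\to Z^\sharp$.

{\bf First step.} We dilate $\varphi\otimes1$ over $Z\otimes\Ot$.

By (k2) and Proposition \ref{O2}(1), there is $\theta_1:A_2\to(Z\otimes\Ot)^\sharp$ of type $I\mapsto Z(I)\otimes\Ot$ such that $\varphi(x)\otimes1\in\gen{\theta_1(x)}$ for $x\in A_+$. By (g3), $\varphi\otimes1$ is a pointwise limit of maps
$$
x\mapsto\sum_iv_i^*\theta_1(x)v_i=W^*\theta_1(x)W,\qquad W=\sum_i\theta_1(1\otimes t_i)v_i,
$$
where $t_i\in\Ot$ are isometries with orthogonal ranges. Taking $x=1$, we see that these $W$ are eventually bounded. So there is $W\in(Z\otimes\Ot)^\sharp$ with $W^*\theta_1(x)W=\varphi(x)\otimes1$ for all $x\in A$.

{\bf Second step.} We remove the factor $\Ot$. Namely, we find a homomorphism $\theta:A_2\to Z^\sharp$ of type $I\mapsto Z(I)$ and $V\in Z^\sharp$ such that
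\begin{equation}\label{dilate}
V^*\theta(x)V=g\rho(x),\qquad x\in A.
\end{equation}

By Lemma \ref{theta0} and Proposition \ref{O2}(2), there is a homotopy $H$ from $\theta_0\otimes1$ to $\theta_1$. It takes values in $(Z\otimes C)^\sharp$, where
$$
C=\{f\in\Ot[0,1]:f(0)\in\mathbb C1\}.
$$
Let $\widetilde W\in(Z\otimes C)^\sharp$ have the value $W$ at $1$. Every projection over $Z\otimes C$ is homotopic to its value at $0$. So, for each $I\in S$, there is a partial isometry in $(Z\otimes C)^\sharp$ between $H(p_I)$ and $\theta_0(p_I)\otimes1$. Let $B$ be the separable subalgebra generated by these partial isometries, $H(A_2)$ and $\widetilde W$.

Let $\chi$ be a state on $C$ which factors through evaluation at $1$. As $C$ is homotopy equivalent to $\mathbb C$, it is quasidiagonal \cite{V}. Compress a faithful essential representation containing the GNS representation of $\chi$ by almost central finite rank projections that tend strongly to $1$. In suitable bases, this gives asymptotically multiplicative unital completely positive maps $\gamma_n:C\to M_{l(n)}$ with $\gamma_n(f)_{11}\to\chi(f)$ for all $f\in C$.

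After passing to a sufficiently sparse subsequence of $(\gamma_n)$, the maps $\id\otimes\gamma_n$ define a homomorphism $\Gamma:B\to(Z\otimes\K\otimes\K)_\infty\cong Z^\sharp$. Its compression by $e_{11}$ in the last factor is $\id\otimes\chi$. Let $\theta=\Gamma\circ H$, and let $V$ be the first column of $\Gamma(\widetilde W)$. Then
$$
V^*\theta(x)V=(\id\otimes\chi)(\widetilde W^*H(x)\widetilde W)=\varphi(x),
$$
which is \eqref{dilate}.

If projections $q_n$ represent $\theta_0(p_I)$, then $\theta(p_I)$ is equivalent to $(q_n\otimes1_{l(n)})_n$. As $x_I\oplus x_I$ is equivalent to $x_I$, the latter projection is subequivalent to $x_I$. It also dominates $\theta_0(p_I)$. So $\theta$ has the required type.

{\bf Third step.} We replace $\rho$ by $\psi$.

We may assume that $V=\theta(1)V$, so that $V^*V=g\rho(1)$. Set
$$
\Theta=\theta|_A\oplus0,\qquad Y=\begin{pmatrix}V\\g^{1/2}(1-\rho(1))\end{pmatrix}.
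$$
Then $Y^*Y=g$ and $Y^*\Theta(x)Y=g\rho(x)$. Expanding $|\Theta(x)Y-Y\rho(x)|^2$ and using \eqref{g}, we get $\Theta(x)Y=Y\rho(x)$. Define
$$
\sigma'(x)=\Theta(x)+Y\Delta(x)Y^*\in M_2(Z^\sharp).
$$
This map is linear and preserves adjoints. By \eqref{g},
\begin{align*}
\sigma'(x)\sigma'(y)&=\Theta(xy)+Y\bigl(\rho(x)\Delta(y)+\Delta(x)\rho(y)+\Delta(x)\Delta(y)\bigr)Y^*\\
&=\Theta(xy)+Y\Delta(xy)Y^*.
\end{align*}
So $\sigma'$ is a homomorphism.

By (k3), $\ev\circ\rho=0$, hence $\ev(V)=0$ and
$$
\ev\circ\sigma'=(\ev\circ\theta)|_A\oplus(\ev\circ\psi)\sim(\ev\circ\theta)|_A\oplus\iota .
$$
The homomorphisms $\ev\circ\theta$ and $j$ from $A_2$ to $A^\sharp$ both have type $I\mapsto I$, so they are homotopic by Proposition \ref{O2}(2). Now \eqref{absorb} gives $\ev\circ\sigma'\simeq\iota$. As $\ev$ is homotopic to $\pi\circ\pr$, we can take $\sigma=\pr\circ\sigma'$.
\end{proof}

\section{Isomorphism $A\cong\varinjlim R_n$}

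\begin{thm}\label{main}
Let $A$ be a unital separable nuclear $\Oi$-stable $C^*$-algebra such that every ideal of $A$ generated by a projection satisfies the UCT. Then $A$ is the inductive limit of a sequence of semiprojective $C^*$-algebras.
\end{thm}

\begin{proof}
The passage from homotopy domination to an inductive limit is due to Thiel \cite{T2}; see also \cite{Sh} for the homotopy lifting in Claim 2. We give the argument in the form needed here.

{\bf Claim 1.} There are unital semiprojective algebras $R_n$, surjective homomorphisms $\beta_n:R_n\to A$, a unital homomorphism $\sigma:A\to\prod R_n/\bigoplus R_n$, and a homomorphism $H:A\to A[0,1]_\infty$ whose endpoints are $(\beta_n)\circ\sigma$ and the inclusion $A\subset A_\infty$.

The algebra $U\otimes\K$ is the limit of the unital semiprojective algebras $M_m(P_m)$. Let $R_n$ be a sufficiently late stage of this system. Then the map of Proposition \ref{section} lifts to a homomorphism $\sigma:A\to\prod R_n/\bigoplus R_n$. Let $\beta_n:R_n\to A\otimes\K$ be induced by $\pi$, and let $H$ be a homotopy from $(\beta_n)\circ\sigma$ to $\iota$.

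Represent $\sigma(1)$ by projections $e_n\in R_n$. Discarding finitely many $n$, represent $H(1)$ by paths of projections from $\beta_n(e_n)$ to $1\otimes e_{11}$. Conjugate these paths to constant ones by paths of unitaries ending at $1$, and conjugate $H$ and $\beta_n$ accordingly. Now $\beta_n(e_n)=1\otimes e_{11}$, and $H$ takes values in $A[0,1]_\infty$.

Adjoin to $R_n$ a universal isometry $v$ with $e_nv=v$. This preserves semiprojectivity, and $\beta_n$ extends, as $1_A$ is properly infinite. The projection $e_n$ is now full, so $e_nR_ne_n$ is semiprojective: semiprojectivity of unital algebras is invariant under Morita equivalence \cite[Section 2]{Bl}. Replace $R_n$ by this corner. Finally, freely adjoin countably many contractions to make $\beta_n$ surjective. As contractions always lift, the algebra remains semiprojective.

{\bf Claim 2.} One can choose $\sigma$ so that $(\beta_n)\circ\sigma$ is the inclusion $A\subset A_\infty$.

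Set $Z_n=\{(r,f)\in R_n\oplus A[0,1]:f(0)=\beta_n(r)\}$. The pair $(\sigma,H)$ defines a unital homomorphism $A\to\prod Z_n/\bigoplus Z_n$ whose evaluation at $1$ is the inclusion.

Let $J_n=\ker\beta_n$. Then $Z_n=R_n[0,1]/C_0((0,1];J_n)$. If $(u_l)$ is an approximate unit in $J_n$, quasicentral in $R_n$, then
$$
f\otimes r\mapsto(f(1-u_l)r)_l
$$
defines a unital homomorphism $R_n[0,1]\to(R_n)_\infty$ which vanishes on $C_0((0,1];J_n)$. The induced map $Z_n\to(R_n)_\infty$, followed by $\beta_n$, is evaluation at $1$. Taking $l=l(n)$ sufficiently large, we get the claim by a diagonal argument.

{\bf Claim 3.} $A$ is an inductive limit of some of the $R_n$.

Let $z=(z_1,z_2,\ldots)$ be dense in the unit ball of $A$, and let $f_1,f_2,\ldots$ list the $*$-polynomials over $\mathbb Q+i\mathbb Q$ in countably many variables. Let $B_m$ be the universal unital $C^*$-algebra generated by contractions $y=(y_1,y_2,\ldots)$ subject to
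$$
\|f_l(y)\|\leq\|f_l(z)\|+1/m,\qquad l\leq m.
$$
Then $A=\varinjlim B_m$, with surjective connecting maps.

Fix $m$, a finite set $\mathcal F\subset B_m$, and $\eta>0$. For large $n$, contractive lifts of the $\sigma(z_i)$ define a homomorphism $\alpha':B_m\to R_n$. By Claim 2, we can take $n$ so large that $\beta_n\circ\alpha'$ differs from the canonical map by less than $\eta$ on $\mathcal F$. By semiprojectivity, $\beta_n$ lifts to $\beta':R_n\to B_{m'}$ for some $m'>m$. After increasing $m'$, $\beta'\circ\alpha'$ differs from the connecting map by less than $\eta$ on $\mathcal F$.

Repeating this, we get a sequence
$$
B_{m_1}\to R_{n_1}\to B_{m_2}\to R_{n_2}\to\ldots
$$
At the $i$-th step, take $\eta=2^{-i}$. Let $\mathcal F$ contain the images of the preceding finite set under both maps $B_{m_{i-1}}\to B_{m_i}$. Let it also contain the images, in both systems, of the first $i$ terms of fixed dense sequences in $B_{m_1},\ldots,B_{m_i}$. By Elliott's approximate intertwining \cite[Section 2.3]{R}, the limit of this sequence is isomorphic to $\varinjlim B_{m_i}=A$. It is also the limit of the $R_{n_i}$.
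\end{proof}

\section{Examples}

\begin{cor}
Let $B$ be a unital separable nuclear $C^*$-algebra. Then $B\otimes\Ot$ is an inductive limit of semiprojective $C^*$-algebras. The same holds for $B\otimes\Oi$ if $B$ is of type {\rm I}, or if $B=C(X)\rtimes G$ for a free amenable action of a countable group $G$ on a compact metrizable space $X$.
\end{cor}

\begin{proof}
The algebra $B\otimes\Ot$ is $\Oi$-stable. Its ideals have the form $J\otimes\Ot$ and are $KK$-equivalent to zero, so they satisfy the UCT. The ideals $J\otimes\Oi$ of $B\otimes\Oi$ are $KK$-equivalent to the ideals $J\subset B$. In the first case these are of type I. In the second case they are of the form $C_0(Y)\rtimes G$ for invariant open sets $Y$ \cite{Si}, and satisfy the UCT by \cite{Tu}. Theorem \ref{main} applies in each case.
\end{proof}

The unit of $A$ can be replaced by an approximate unit of projections.

\begin{cor}
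Let $A$ be a separable nuclear $\Oi$-stable $C^*$-algebra with an approximate unit of projections. If every ideal of $A$ generated by a projection satisfies the UCT, then $A$ is an inductive limit of semiprojective $C^*$-algebras.
\end{cor}

\begin{proof}
Write $A=\varinjlim p_nAp_n$ with increasing projections $p_n$. Each $p_nAp_n$ is $\Oi$-stable \cite{TW}. The ideal generated by a projection in $p_nAp_n$ is Morita equivalent to the ideal it generates in $A$, so Theorem \ref{main} applies to $p_nAp_n$. The class of inductive limits of semiprojective algebras is closed under sequential inductive limits \cite{T1}, \cite{T2}.
\end{proof}

\end{document}
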